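\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
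\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{\Large\bf Initial value problem for periodic soliton\\ cellular automata: type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The initial value problem for the periodic box-ball system with one colour of balls
was solved by Kuniba, Takagi and Takenouchi (2006). We solve it for any number of
colours and arbitrary box capacities and, more generally, for the action of the affine
symmetric group on integer matrices by the combinatorial $R$-matrices of type $A$.
No genericity condition is imposed on the initial state. The change of every matrix entry
is an alternating sum of four values of a tropical theta function on a network attached to
this state. Both the network and the four values can be found in polynomial time.
Hence the state at time $t$ is computable in time polynomial in $\log t$, in the numbers
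of boxes and colours, and in the binary length of the occupation numbers.
The proof rests on a theorem which recovers the tropical spectral divisor from
shortest paths in a dimer graph.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:int}

The box-ball system of Takahashi and Satsuma~\cite{ts} is a cellular automaton whose states
decompose into solitons. Its versions with coloured balls and larger boxes are governed by
the $R$-matrices of the quantum affine algebras of type $A$ at $q=0$;
see \cite{foy} and \cite{hhiktt}. A periodic version was introduced by
Yura and Tokihiro~\cite{yt}. The periodic time evolution belongs to an action of an affine
Weyl group on matrices which was constructed by Kajiwara, Noumi and Yamada~\cite{kny}.

The periodic system with one colour is well understood. Its periods were found by
Yoshihara, Yura and Tokihiro~\cite{yyt}, and they can grow faster than any power of the
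number of boxes~\cite{mt}. Kuniba, Takagi and Takenouchi~\cite{ktt} solved the initial value
problem with the use of rigged configurations, and Kuniba and Sakamoto~\cite{ks}
wrote the solution in terms of a tropical theta function. An interpretation via tropical
spectral curves was proposed by Inoue and Takenawa~\cite{it} and developed by
Inoue and Iwao~\cite{ii}; see the review~\cite{ikt}.

Less is known for several colours. A theta function solution was conjectured by
Kuniba and Takagi~\cite{kt}, and periods were studied by tropical methods by
Iwao~\cite{iw}. The birational counterpart of the affine Weyl group action was integrated
for generic initial data by Inoue, Lam and Pylyavskyy~\cite{ilp}. There are two obstacles
to deriving a solution for the automaton from such results. The tropical spectral curves of
box-ball states are usually singular, and the initial point on the Jacobian is defined by
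algebraic equations involving subtractions. Our goal is to give a solution which holds for
every initial state and can be evaluated in polynomial time. To our knowledge, neither
was previously available for an arbitrary number of colours.

We regard the linear problem for the $L$-operators as a dimer model and rely on
the theorem of Kenyon and Okounkov~\cite{ko} which places one point of the spectral divisor
on each oval of the spectral curve. The tropical form of this property turns out to determine
the evolution. We then show that the tropical divisor can be computed from shortest
paths. The resulting formula depends continuously on the edge lengths of the curve,
and so it survives when the curve degenerates.

To formulate the result, fix integers $n,m\geqslant 2$. For $n$-periodic real sequences
$u=(u_i)$ and $v=(v_i)$ set
\begin{equation}\label{Q}
Q_i=\min_{0\leqslant r<n}\Big(\sum_{s=0}^{r-1}v_{i-s}+\sum_{s=r+1}^{n-1}u_{i-s}\Big)
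\end{equation}
and define $R(u,v)=(u',v')$ by
\begin{equation}\label{R}
u'_i=v_i+Q_{i-1}-Q_i,\qquad v'_i=u_i+Q_i-Q_{i-1}.
\end{equation}
On nonnegative integer sequences this is the {\em combinatorial $R$-matrix} for two symmetric
powers of the vector representation of $U_q(\widehat{\mathfrak{sl}}_n)$; see \cite{hhiktt}, \cite{ny}.

We identify an $n\times m$ matrix $x$ with an array $(x_{ij})_{i,j\in\ZZ}$ which is
$n$-periodic in $i$ and $m$-periodic in $j$. Let $W$ be the group of bijections
$\si:\ZZ\to\ZZ$ with $\si(j+m)=\si(j)+m$. It is generated by the shift $\pi:j\mapsto j+1$ and by
the elements $s_j$ which transpose $l$ and $l+1$ for all $l\equiv j\pmod m$.
The $s_j$ generate the {\em affine symmetric group} $W_0$. By \cite{kny}, there is a right action
$x\mapsto x^{\si}$ of $W$ such that $x^{\pi}_{ij}=x_{i,j+1}$, while $s_j$ applies $R$ to the
pairs of columns $(l,l+1)$ with $l\equiv j\pmod m$.

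The {\em periodic box-ball system} is obtained as follows. Arrange $n$ boxes in a circle.
Let box $i$ contain $x_{ij}$ balls of colour $j$ for $j=1,\dots,m-1$ and have $x_{im}$ free
places, and suppose that no colour outnumbers the free places. To move the balls of one colour,
given by a column $u$, into the free places $v$, a carrier goes around the circle with
periodic loads $l_i=u_i+\max(l_{i-1}-v_i,0)$ and leaves $\min(l_{i-1},v_i)$ balls in box $i$.
By \eqref{Q}, the recurrence is solved by $l_i=u_1+\dots+u_n-Q_i$, so that the new balls and
free places are $v'$ and $u'$, respectively. One time step moves the colours $m-1,\dots,1$ in turn.
It is therefore the action of
\[
T=s_{m-1}\cdots s_1\,\pi,
\]
and $T^{t}$ is the element of $W$ which fixes $1,\dots,m-1$ and takes $m$ to $m+tm$.

By a {\em network} we mean a finite connected graph with edge lengths $\ell_e\geqslant 0$.
Its {\em genus} $g$ is the first Betti number, and a {\em divisor} is an integer combination of
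vertices. A {\em flow} $\vp$ is a function on oriented edges which changes sign with the
orientation. We write $\di\vp$ for the combination of vertices whose coefficient at $p$ is the
total flow into $p$. Set $\rho=\sum_p(\half\deg p-1)\,p$, and for a divisor $\Delta$ of degree $g-1$
define its {\em energy} by
\begin{equation}\label{energy}
\Ec(\Delta)=\min\Big\{\half\sum_e\ell_e\,\vp_e^{2}\ \Big|\
\vp_e\in\ZZ+\half,\quad \di\vp=\rho-\Delta\Big\},
\end{equation}
where every edge occurs once in the sum. The admissible flows form a coset of the lattice of integer
cycles. Thus $\Ec$ is the minimum of a quadratic polynomial over $\ZZ^g$; up to a quadratic
term, it is the tropical Riemann theta function of the network~\cite{mz}.

Finally, let $d$ be the least common multiple of $n$ and $m$. For $\si\in W_0$ introduce the integers
\begin{equation}\label{nu}
\nu_{jk}(\si)=\Big\lfloor\frac{j-\si^{-1}(k)}{d}\Big\rfloor-\Big\lfloor\frac{j-k}{d}\Big\rfloor,
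\qquad j,k\in\ZZ/d\ZZ.
\end{equation}
In statements on complexity all integers are written in binary, the dimensions $n$ and $m$ are not fixed,
and $\si$ is given by the list $\si(1),\dots,\si(m)$.

\begin{mthm}
For every integer $n\times m$ matrix $x$ there exist a network of genus $g=(d-1)(d-2)/2$ with
rational edge lengths, vertices $a_i,b_i,c_i$ and effective divisors $D_{ij}$ of degree $g$,
where $i,j\in\ZZ/d\ZZ$, such that for all $\si\in W_0$ we have
\begin{equation}\label{main}
x^{\si}_{ij}=x_{ij}+\Ec(E_{ij}-a_i)-\Ec(E_{ij}-c_{i-j})
-\Ec(E_{i,j-1}-a_i)+\Ec(E_{i,j-1}-c_{i-j+1})
\end{equation}
with
\[
E_{ij}=D_{ij}-\sum_{k=1}^{d}\nu_{jk}(\si)\,b_k.
\]
These data can be computed from $x$ in deterministic polynomial time.
Moreover, for any $\si\in W$ the matrix $x^{\si}$ can be computed from $x$ and $\si$ in
deterministic polynomial time.
\end{mthm}

For the proof we deform the action by extra parameters, perturb $x$ and lift the action to a
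refactorization of $L$-operators over a valued field. The tropical spectral curve is then smooth,
and its bounded part provides the network. We first derive \eqref{main} for generic
parameters by following the divisors of the wave function. After that we compute the
divisors $D_{ij}$ and let the perturbation tend to zero.

Taking $\si=T^{t}$ we get the state of the box-ball system at time $t$ at a cost polynomial
in $\log t$ and in the size of the initial state. As another consequence, a period of the
state is obtained by solving Kirchhoff's equations on the network; see Corollary~\ref{cor:period}.
Note that our spectral data are not expressed through rigged configurations, and we do not
treat the evolutions defined by a carrier of finite capacity. So we do not claim
the conjectures of \cite{kt} in their original form.

\section{Divisors on plane graphs}
\label{sec:graphs}

In Secs~\ref{subsec:st} and \ref{subsec:en} we let $\Ga$ be a connected plane graph with positive edge lengths,
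whose $g$ bounded faces $\ga$ are convex polygons. Their boundaries $\di\ga$ are oriented
counterclockwise. The boundary of the unbounded face is connected, and we call it the
{\em outer boundary}. We regard $\Ga$ as a metric space and subdivide edges whenever necessary.
This does not affect \eqref{energy}, so that divisors may be supported at arbitrary points.

\subsection{Standard divisors}
\label{subsec:st}

A {\em rational function} on $\Ga$ is a continuous piecewise linear function $F$ with integer
slopes. The slopes form a flow $dF$, and we set $\dv F=\di(dF)$.

\begin{defin}
A divisor on $\Ga$ is {\em standard} if it can be written as $\sum_{\ga}p_{\ga}$, where $\ga$ runs over
the bounded faces and $p_{\ga}$ is a point of $\di\ga$.
\end{defin}

\begin{lem}\label{lem:unique}
If $\dv F$ is a difference of two standard divisors, then $F$ is constant on the outer boundary.
\end{lem}

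\begin{proof}
Write $\dv F=\sum_{\ga}(p'_{\ga}-p_{\ga})$. Let $\alpha_{\ga}$ be the unit flow along the
counterclockwise arc of $\di\ga$ from $p_{\ga}$ to $p'_{\ga}$, which is zero if the points coincide.
Then $dF-\sum\alpha_{\ga}$ is an integer cycle, so that
\[
dF=\sum_{\ga}\chi_{\ga},\qquad \chi_{\ga}=\alpha_{\ga}+r_{\ga}\,\di\ga,\quad r_{\ga}\in\ZZ.
\]
Let $S^+$ and $S^-$ be the sets of bounded faces with $r_{\ga}\geqslant0$ and $r_{\ga}<0$, respectively.
Measured along $\di\ga$, the flow $\chi_{\ga}$ is nonnegative for $\ga\in S^+$ and
nonpositive for $\ga\in S^-$. Two adjacent faces induce opposite orientations on their common edge.
Hence $dF$ is nonnegative everywhere along the cycle $\sum_{\ga\in S^+}\di\ga$ and nonpositive
along the cycle $\sum_{\ga\in S^-}\di\ga$. The integral of $dF$ over a cycle is zero, and so $dF$
vanishes on both cycles. An edge of the outer boundary either belongs to one of them, or lies on no
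bounded face and carries no $\chi_{\ga}$. In both cases $dF=0$ on this edge.
\end{proof}

\subsection{Energy formula}
\label{subsec:en}

The next proposition is a planar form of the tropical Jacobi inversion of Mikhalkin and
Zharkov~\cite{mz}. The divisor produced in its proof is a break divisor in the sense of \cite{abks}.

\begin{prop}\label{prop:energy}
Let $E$ be a divisor of degree $g$ and let $G$ be a rational function such that $E+\dv G$ is standard.
Then for any points $p$ and $q$ of the outer boundary we have
\[
G(p)-G(q)=\Ec(E-p)-\Ec(E-q).
\]
\end{prop}

\begin{proof}
We may assume that $p$, $q$ and the points of $E$ are vertices. Let $\vp$ be a minimizing flow for
$\Ec(E-q)$. Give an oriented edge $e$ the cost $\ell_e(\vp_e+\half)$, which is the change of
energy caused by raising $\vp_e$ by $1$. By the minimality of $\vp$, no directed cycle has negative cost.
Let $G_0(o)$ be the least cost of a path from $q$ to a vertex $o$. If $e$ goes from $e^-$ to $e^+$, then
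\begin{equation}\label{slopes}
\ell_e(\vp_e-\half)\leqslant G_0(e^+)-G_0(e^-)\leqslant\ell_e(\vp_e+\half).
\end{equation}
Hence $G_0$ extends over $e$ with the slope $\vp_e+\half$ up to a certain point $p_e$ of the closed edge and
the slope $\vp_e-\half$ after this point. We get a rational function with
\[
\dv G_0=\sum_e p_e+\di\vp-\half\sum_o(\deg o)\,o=\sum_e p_e-E-\sum_{o\ne q}o.
\]
Choose a spanning tree of cheapest paths from $q$. If $e$ is the edge of the tree leading to $o$,
then the second inequality in \eqref{slopes} is an equality and $p_e=o$. Therefore $E+\dv G_0$ is the sum of the
points $p_e$ over the edges outside the tree. These edges form a spanning tree of the dual graph.
By rooting it at the unbounded face we assign to each of them a different adjacent bounded face.
Thus $E+\dv G_0$ is standard, and Lemma~\ref{lem:unique} gives $G(p)-G(q)=G_0(p)$.

The admissible flows for $\Ec(E-p)$ have the form $\vp+\chi$, where $\chi$ is an integer flow with
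$\di\chi=p-q$. Orient the edges so that $\chi_e\geqslant 0$. By \eqref{slopes},
\[
\half\sum_e\ell_e\big((\vp_e+\chi_e)^2-\vp_e^2\big)
\geqslant\sum_e\chi_e\,\ell_e(\vp_e+\half)\geqslant G_0(p)-G_0(q)=G_0(p).
\]
Equality holds for the unit flow along a cheapest simple path. Hence $G_0(p)=\Ec(E-p)-\Ec(E-q)$.
\end{proof}

\subsection{Evaluation of the energy}

Now consider an arbitrary network, so that zero lengths are allowed.

\begin{lem}\label{lem:eval}
The energy $\Ec(\Delta)$ is a continuous function of the lengths $\ell_e\geqslant0$. For rational lengths
it can be computed in polynomial time.
\end{lem}

\begin{proof}
If $\vp$ is any flow with values $\pm\half$, then $\rho-\Delta-\di\vp$ has integer coefficients and
degree zero. So admissible flows exist. Given an admissible flow $\vp$, orient the edges to make it positive.
Removing a directed cycle from the nonnegative integer flow $\vp-\half$ preserves admissibility and does not
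increase any $|\vp_e|$. When no cycle is left, all values $|\vp_e|$ are bounded by the number of edges plus
the sum of the absolute values of the coefficients of $\rho-\Delta$.
Hence $\Ec(\Delta)$ is the minimum of a fixed finite set of linear forms in the lengths.
After a shift by $\half$, we also see that \eqref{energy} is an integer minimum cost flow problem with
separable convex costs and with capacities of polynomial binary length. Such problems are solved in
polynomial time by capacity scaling; see \cite{mi} and \cite[Ch.~14]{amo}.
\end{proof}

\section{$L$-operators and the spectral curve}
\label{sec:lax}

If $u$ and $v$ are $n$-periodic, then replacing $n$ by $d$ in \eqref{Q} adds the same constant to all $Q_i$
and does not change \eqref{R}. Furthermore, each generator of $W_0$ is a product of $d/m$ commuting
generators of the affine symmetric group with period $d$. So from now on we work with $d\times d$
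matrices and with the generators $s_j$ of period $d$.

\subsection{Refactorization}

In addition to real numbers $x_{ij}$, we will use real parameters $y_k$ with $k\in\ZZ/d\ZZ$.
Deform the map $s_j$ by adding $y_{i-j}$ to the $i$-th entries of columns $j$ and $j+1$ before
applying $R$, and subtracting it afterwards. The deformed maps are continuous in $(x,y)$ and coincide with
the original ones for $y=0$. Call $(x,y)$ {\em generic} if the $d^2+d$ numbers $x_{ij}$ and $y_k$ are
linearly independent over $\QQ$. Unless stated otherwise, we assume that $(x,y)$ is generic.

Let $\FF$ be the real closure of the field generated over $\RR$ by the germs at $\beta=+\infty$ of the
functions $e^{-\lambda\beta}$ with $\lambda\in\RR$. It is again a field of germs of real
functions~\cite{ro}. The field $\KK=\FF(\sqrt{-1}\,)$ is algebraically closed and carries the valuation
\[
\val f=-\lim_{\beta\to+\infty}\beta^{-1}\log|f(\beta)|.
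\]
On positive elements it turns sums into minima. The elements
$X_{ij}=e^{-\beta x_{ij}}$ and $Y_k=e^{-\beta y_k}$ are positive and algebraically independent.
Consider the linear problem
\begin{equation}\label{lin}
\psi_{ij}=X_{ij}\,\psi_{i,j-1}+Y_{i-j}\,\psi_{i-1,j-1},
\qquad \psi_{i-d,j}=z\,\psi_{ij},\qquad \psi_{i,j-d}=w\,\psi_{ij}.
\end{equation}
We call $(\psi_{1j},\dots,\psi_{dj})$ the $j$-th {\em layer}. The {\em $L$-operator} $L_j(z)$ is the
$d\times d$ matrix which takes layer $j-1$ to layer $j$.

To lift $s_j$, set $U_i=Y_{i-j}X_{ij}$ and $V_i=Y_{i-j}X_{i,j+1}$, and replace these elements by
\begin{equation}\label{lift}
U'_i=V_i\,\frac{\kappa_{i-1}}{\kappa_i},\qquad V'_i=U_i\,\frac{\kappa_i}{\kappa_{i-1}},
\qquad\text{where}\quad
\kappa_i=\sum_{r=0}^{d-1}\ \prod_{s=0}^{r-1}V_{i-s}\prod_{s=r+1}^{d-1}U_{i-s}.
\end{equation}
The other columns of $X$ and the elements $Y_k$ are not changed. The formulas preserve positivity, and their
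valuations give the deformed map $s_j$.

\begin{lem}\label{lem:refac}
The transformation \eqref{lift} is a birational involution. It preserves the matrix $L_{j+1}(z)L_j(z)$ and the
row products of $X$, and it interchanges the products of columns $j$ and $j+1$.
\end{lem}

\begin{proof}
After cancellations we find that
\begin{equation}\label{tele}
U_i\kappa_i-V_i\kappa_{i-1}=U_1\cdots U_d-V_1\cdots V_d.
\end{equation}
Since the right hand side does not depend on $i$, we get
\begin{equation}\label{toda}
U'_iV'_i=U_iV_i,\qquad V'_i+U'_{i-1}=V_i+U_{i-1}.
\end{equation}
The operator $L_{j+1}(z)L_j(z)$ takes a sequence $(\psi_i)$ to the sequence with the entries
\[
X_{ij}X_{i,j+1}\,\psi_i+(V_i+U_{i-1})\,\psi_{i-1}+Y_{i-j-1}^2\,\psi_{i-2},
\]
and so it is preserved. The claims on the products are clear from \eqref{lift}. Finally,
\eqref{tele} determines the periodic sequence $\kappa_i$ for generic $U,V$, and the same sequence
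satisfies \eqref{tele} for $U',V'$. Hence the transformation is an involution.
\end{proof}

\subsection{Tropical spectral curve}
\label{subsec:trop}

The system \eqref{lin} has a $d^2\times d^2$ matrix $K(z,w)$, and
\[
P(z,w)=\det K(z,w)=\pm\det\big(1-w\,L_d(z)\cdots L_1(z)\big).
\]
By Lemma~\ref{lem:refac}, this polynomial is invariant under all lifted maps $s_j$.

Take the equations as white vertices and the unknowns as black vertices. The nonzero entries of $K$ then
define the hexagonal lattice $\Hc$ on a torus. Orient its edges from white to black. An edge $e$
corresponds to an entry $\pm e^{-\beta\wt(e)}z^{h_1(e)}w^{h_2(e)}$, where $\wt(e)$ equals $0$, $x_{ij}$ or $y_{i-j}$.
We extend $\wt$ and $h=(h_1,h_2)$ to chains by linearity. On cycles, $h$ is the homology class in the torus.
The terms of $P$ correspond to the perfect matchings of $\Hc$.

\begin{lem}\label{lem:inj}
The map $\wt$ is injective on the space of rational cycles of $\Hc$, which has dimension $d^2+1$.
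\end{lem}

\begin{proof}
A cycle of weight zero contains no edge of weight $x_{ij}$. The remaining edges form $d$ disjoint
circuits with the weights $\pm d\,y_k$, and these are linearly independent.
The dimension is $3d^2-2d^2+1$.
\end{proof}

The Newton polygon of $P$ is the triangle with the vertices $(0,0)$, $(0,d)$ and $(d,d)$. It has
$g=(d-1)(d-2)/2$ interior lattice points. By Lemma~\ref{lem:inj}, different matchings have different weights.
So the coefficient of $P$ at a lattice point $\ga$ has the valuation
$I_{\ga}=\min\{\wt(M)\mid h(M)=\ga\}$. The {\em tropical spectral curve} is the corner locus of the function
\begin{equation}\label{troppol}
\xi\mapsto\min_{\ga}\,(I_{\ga}+\xi\cdot\ga)=\min_M\,\big(\wt(M)+\xi\cdot h(M)\big),\qquad \xi\in\RR^2.
\end{equation}
We show that it is smooth; cf.~\cite{bb}, where such curves are studied for the square lattice.

\begin{prop}\label{prop:smooth}
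The subdivision of the Newton polygon dual to the tropical spectral curve consists of triangles of area $\half$.
The minimum in \eqref{troppol} is attained by one matching outside the curve, and by exactly two matchings
at an interior point of an edge.
\end{prop}

\begin{proof}
Let $\Hc_{\xi}$ be the union of the minimizing matchings. By the Birkhoff--von Neumann theorem, their average
minimizes $\wt+\,\xi\cdot h$ among all fractional perfect matchings. The average can be moved in both directions
along any cycle of $\Hc_{\xi}$, and so $\wt+\,\xi\cdot h$ vanishes on these cycles. By Lemma~\ref{lem:inj},
the map $h$ is injective on them. In particular, $\Hc_{\xi}$ has at most two independent cycles.

Every edge of $\Hc_{\xi}$ is either a connected component or lies on a circuit, and the degrees of the vertices
do not exceed three. Two disjoint circuits on a torus have proportional classes. Hence, apart from isolated
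edges, $\Hc_{\xi}$ is empty, or is a circuit, or is a union of three paths with common endpoints.
In the first two cases there are one and two minimizing matchings, respectively. In the last case a matching
is determined by its edge at a trivalent vertex, so there are three of them, and their differences
are the three circuits of $\Hc_{\xi}$. Two of these circuits meet along a single path and have
independent classes. Their intersection number is therefore $\pm1$, which means that the triangle has area $\half$.
\end{proof}

Let $\Cc$ be the closure of the curve $P=0$ in the toric surface of the Newton polygon. The restrictions of $P$ to the
three sides of the polygon factorize. They show that $\Cc$ has $3d$ points at infinity, namely,
\begin{align*}
A_i&:\quad z=0,\qquad\ \ w^{-1}=X_{i1}\cdots X_{id},\\
B_j&:\quad w=\infty,\qquad z=(-1)^d\,X_{1j}\cdots X_{dj}/(Y_1\cdots Y_d),\\
C_k&:\quad z=\infty,\qquad\, zw=Y_k^{-d}.
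\end{align*}
They correspond to the $3d$ unbounded edges, or {\em legs}, of the tropical curve. Let $\Ga$ be the union of the
bounded edges, equipped with the lattice length. Denote by $a_i$, $b_j$ and $c_k$ the vertices where the
respective legs are attached. They lie on the outer boundary of $\Ga$. The bounded faces of $\Ga$ are labelled by the
interior lattice points $\ga$. Define a map $\trop:\Cc(\KK)\to\Ga$ by taking $(\val z,\val w)$ and then contracting the
legs, together with their points at infinity.

We will use the following standard properties of a curve whose dual subdivision is as in
Proposition~\ref{prop:smooth}. They say that the tropical curve is a skeleton and that the slope formula
holds on it; see \cite{bpr1} and \cite[Sec.~5]{bpr2}.
\begin{itemize}
\item[(S1)] The curve $\Cc$ is smooth and irreducible. Every point $\xi\in\Ga$ determines a valuation $\val_{\xi}$ on
$\KK(\Cc)$ extending $\val$, such that $(\val_{\xi}z,\val_{\xi}w)=\xi$.
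\item[(S2)] For a nonzero $f\in\KK(\Cc)$ the function $F(\xi)=\val_{\xi}f$ is rational on $\Ga$ and
$\dv F=\trop(\dv f)$.
\item[(S3)] If $f$ has no zeros or poles over an open leg or at its point at infinity, then the valuation of the
value of $f$ at this point equals the value of $F$ at the base of the leg.
\end{itemize}

\section{Wave functions}
\label{sec:wave}

Fix a nonzero solution $\psi$ of \eqref{lin} over the field $\KK(\Cc)$. Since $\Cc$ is smooth, the solution
is unique up to a factor.

\subsection{Spectral divisors}

Let us begin with the points at infinity. The following rule is the discrete Abel map of Fock~\cite{fo}
for the hexagonal lattice.

\begin{lem}\label{lem:inf}
All components $\psi_{ij}$ are nonzero. The functions $\psi_{ij}$, $\psi_{i,j-1}$ and $\psi_{i-1,j-1}$
have equal orders at every point at infinity, with three exceptions: the order of $\psi_{i-1,j-1}$ at $A_i$,
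of $\psi_{ij}$ at $B_j$ and of $\psi_{i,j-1}$ at $C_{i-j}$ exceeds the other two orders by one.
\end{lem}

\begin{proof}
At the point $A_k$ the function $z$ is a local parameter. Write the $L$-operators in the coordinates with
$k\leqslant i<k+d$. At $z=0$ they are lower triangular, their product has distinct diagonal entries, and
$w^{-1}$ is the first of these entries. So with the normalization $\psi_{k0}=1$, all $\psi_{ij}$ with
$k\leqslant i<k+d$ are regular at $A_k$, and their values are rational functions in $X$ and $Y$.
These functions are nonzero, because under the specialization $X_{ij}=X_i$ and $Y_l=1$ they become
\[
X_k^{j}\prod_{k<l\leqslant i}(X_k-X_l)^{-1}.
\]
By algebraic independence, all these components have order zero at $A_k$. Together with
$\psi_{i-d,j}=z\psi_{ij}$ this proves the claim for the points $A_k$.

The claim is not affected by rescaling the equations and the unknowns. A generic system of edge coefficients on
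$\Hc$ can be brought to the form \eqref{lin} by such a rescaling. Hence the claim for the points $A_k$ holds for
generic coefficients on $\Hc$. The rotation of $\Hc$ of order three permutes cyclically the three types of edges
and the three families of points at infinity. This gives the claims for $B_k$ and $C_k$
for generic coefficients, and hence for algebraically independent $X$ and $Y$.
\end{proof}

By the lemma and \eqref{lin} we have
\begin{equation}\label{values}
X_{ij}=\frac{\psi_{ij}}{\psi_{i,j-1}}\,(A_i),\qquad Y_{i-j}=\frac{\psi_{ij}}{\psi_{i-1,j-1}}\,(C_{i-j}).
\end{equation}
Write $\dv^{\circ}$ for the part of a divisor away from the points at infinity. Let $\Dc_*$ be the pointwise minimum of
the divisors $\dv^{\circ}\psi_{ij}$. It suffices to take the minimum over any one layer, because the other layers
are obtained from it by matrices which are regular for $z,w\ne0,\infty$. The {\em spectral divisors}
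\[
\Dc_{ij}=\dv^{\circ}\psi_{ij}-\Dc_*
\]
are the divisors of zeros of the coordinates on the kernel of $K(z,w)$. They are periodic in $i$ and $j$, and
Lemma~\ref{lem:inf} gives
\begin{align}
\dv(\psi_{ij}/\psi_{i,j-1})&=\Dc_{ij}-\Dc_{i,j-1}+B_j-C_{i-j},\label{divone}\\
\dv(\psi_{i-1,j-1}/\psi_{i,j-1})&=\Dc_{i-1,j-1}-\Dc_{i,j-1}+A_i-C_{i-j}.\label{divtwo}
\end{align}

\begin{prop}\label{prop:standard}
The divisors $D_{ij}=\trop(\Dc_{ij})$ are standard. No point of $\Dc_{ij}$ lies over an open leg.
\end{prop}

\begin{proof}
We apply the results of Kenyon and Okounkov~\cite[Secs~2 and 3]{ko}. Suppose that $\Hc$ carries positive real edge
coefficients and that its spectral curve is nonsingular. Then this is a Harnack curve with $g$ compact ovals,
and the divisor of a vertex consists of one point on each of them. Moreover, the map
$(\log|z|,\log|w|)$ takes the ovals to the boundaries of the bounded components of the complement of the amoeba.
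The values of the gradient of the Ronkin function on these components are the $g$ interior lattice points $\ga$.
Here the Ronkin function $N(\eta)$ is the average of $\log|P|$ over $|z|=e^{\eta_1}$, $|w|=e^{\eta_2}$, and it is convex.

The substitution $\psi_{ij}\mapsto(-1)^j\psi_{ij}$ makes the coefficients in \eqref{lin} positive and changes at
most the sign of $w$. An algebraic property of finitely many germs holds over $\KK$ if and only if it holds for
their values at all large $\beta$. Hence $\Dc_{ij}$ consists of $g$ points $(z_{\ga},w_{\ga})$. They can be
labelled so that, along a sequence $\beta\to+\infty$, the vector $\ga$ is a subgradient of the Ronkin function
$N_{\beta}$ at $(\log|z_{\ga}|,\log|w_{\ga}|)$.

By Mahler's inequalities, $N_{\beta}(\eta)$ differs from the logarithm of the largest absolute value of a term of $P$
by a quantity bounded in terms of $d$. Therefore $\beta^{-1}N_{\beta}(\beta\eta)$ converges uniformly to
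$\max_{\ga}(\eta\cdot\ga-I_{\ga})$. The subgradient inequality passes to the limit. It shows that the
term labelled by $\ga$ attains the minimum in \eqref{troppol} at $\xi=(\val z_{\ga},\val w_{\ga})$.
This point also belongs to the tropical curve, and so it lies on the boundary of the face $\ga$.
\end{proof}

\subsection{Action of the $R$-matrices}

Apply a sequence of lifted maps $s_j$ to $X$. Let $\si$ be the corresponding product of generators, and denote the result
by $X^{\si}$ and its valuation by $x^{\si}$. By Lemma~\ref{lem:refac}, the elements $X^{\si}_{ij}$ and $Y_k$ are positive
and algebraically independent. They define the same curve $\Cc$ with the same points $A_i$ and $C_k$,
whereas $B_j$ is replaced by $B_{\si(j)}$. Hence Lemma~\ref{lem:inf} and Proposition~\ref{prop:standard} remain valid,
with the same proofs, for the new linear problem and its divisors $\Dc^{\si}_{ij}$.

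We carry $\psi$ along the sequence. When $s_j$ is applied, we keep the layers $l\not\equiv j\pmod d$ and recompute the
remaining layers from the preceding ones. Since $L_{j+1}(z)L_j(z)$ is preserved, this gives a solution $\psi^{\si}$ of
the new linear problem. The divisor $\Dc_*$ does not change, because at each step some layer is kept.

\begin{prop}\label{prop:ratio}
The functions $f_{ij}=\psi^{\si}_{ij}/\psi_{ij}$ satisfy
\[
\dv f_{ij}=\Dc^{\si}_{ij}-\Dc_{ij}+\sum_{k=1}^d\nu_{jk}(\si)\,B_k,\qquad f_{ij}(C_{i-j})=1.
\]
\end{prop}

\begin{proof}
Use induction on the length of the sequence and pass from $\si$ to $\si'=\si s_j$. Only the layers
congruent to $j$ change. Since layer $j-1$ is kept, \eqref{divone} gives
\[
\dv(\psi^{\si'}_{ij}/\psi^{\si}_{ij})=\Dc^{\si'}_{ij}-\Dc^{\si}_{ij}+B_{\si(j+1)}-B_{\si(j)}.
\]
By the second relation in \eqref{values}, this ratio equals $1$ at $C_{i-j}$. On the other hand,
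the only integers \eqref{nu} which change are $\nu_{j,\si(j+1)}$ and $\nu_{j,\si(j)}$.
The first increases by one and the second decreases by one.
\end{proof}

\begin{thm}\label{thm:generic}
For generic $(x,y)$, formula \eqref{main} holds for the deformed action, with the network $\Ga$ subdivided at the
points of the divisors $D_{ij}$.
\end{thm}

\begin{proof}
Set $G_{ij}(\xi)=\val_{\xi}f_{ij}$. By (S2) and Propositions~\ref{prop:standard} and \ref{prop:ratio}, the divisor
$E_{ij}+\dv G_{ij}=\trop(\Dc^{\si}_{ij})$ is standard. Property (S3) applies to $f_{ij}$ at all points $A_l$ and $C_l$.
In particular, $G_{ij}(c_{i-j})=0$, and Proposition~\ref{prop:energy} yields
\[
G_{ij}(a_i)=\Ec(E_{ij}-a_i)-\Ec(E_{ij}-c_{i-j}).
\]
By the first relation in \eqref{values} we have $X^{\si}_{ij}=X_{ij}\,f_{ij}(A_i)/f_{i,j-1}(A_i)$. Taking valuations, we get
$x^{\si}_{ij}=x_{ij}+G_{ij}(a_i)-G_{i,j-1}(a_i)$, which is \eqref{main}.
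\end{proof}

\section{The direct spectral map}
\label{sec:direct}

The divisors $D_{ij}$ have so far been defined through points of an algebraic curve.
Our next task is to find them by linear operations on $x$ and $y$ and comparisons.

\subsection{Shortest paths}

Introduce rational functions on $\Ga$ by $F_{ij}(\xi)=\val_{\xi}(\psi_{ij}/\psi_{00})$ for $i,j\in\ZZ$.
Due to \eqref{divone}, \eqref{divtwo} and (S2), we have
\begin{equation}\label{divF}
\dv F_{ij}=D_{ij}-D_{00}+J_{ij},
\end{equation}
where the divisors $J_{ij}$ are determined by
\[
J_{00}=0,\qquad J_{ij}-J_{i,j-1}=b_j-c_{i-j},\qquad J_{i-1,j-1}-J_{i,j-1}=a_i-c_{i-j}.
\]

Fix an edge of $\Ga$ and let $M$ be one of the two matchings which are minimizing along it.
Solve each equation of \eqref{lin} for the unknown matched with it by $M$. The system takes the form
$\psi_p=\sum_q t_{pq}\psi_q$, where $p$ and $q$ are black vertices. It defines a directed graph whose arcs
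$p\to q$ correspond to the edges of $\Hc$ outside $M$. Give each arc the length $\val_{\xi}t_{pq}$, which is
an explicit affine function of $\xi$.

A directed circuit corresponds to an alternating circuit of $\Hc$, and its length is the change
of $\wt+\,\xi\cdot h$ when $M$ is switched along it. So for $\xi$ in the interior of our edge, exactly one
directed circuit $Z_0$ has length zero, and all others have positive lengths. Choose a black vertex $o$ on $Z_0$.

\begin{lem}\label{lem:paths}
For every point $\xi$ of the edge, $\val_{\xi}(\psi_p/\psi_o)$ is the least length of a directed path from $p$ to $o$.
\end{lem}

\begin{proof}
Let $\xi$ be an interior point. All circuits avoiding $o$ have positive lengths. Hence iteration of the equations
with $p\ne o$ converges with respect to $\val_{\xi}$. It expresses $\psi_p/\psi_o$ as the sum, over the walks from $p$
which stop at their first visit to $o$, of the products of the coefficients along the walk. Such walks exist since
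$\psi_p\ne0$, and the shortest ones are simple paths. By continuity, it suffices to show that two different
simple paths have equal lengths for at most one point $\xi$.

Otherwise, their difference is a nonzero cycle $Z$ of $\Hc$ such that $\wt(Z)+\xi\cdot h(Z)$ vanishes on the line
$\wt(Z_0)+\xi\cdot h(Z_0)=0$. Then $\wt(Z)=r\wt(Z_0)$ for some $r\in\QQ$, and $Z=rZ_0$ by Lemma~\ref{lem:inj}.
But neither path uses the arc of $Z_0$ leaving $o$. So $r=0$, which is a contradiction.
\end{proof}

Lemma~\ref{lem:paths} determines the functions $F_{ij}$ and hence the differences $D_{ij}-D_{00}$.
The next theorem shows that no information is lost in these differences.

\begin{thm}\label{thm:free}
No point of $\Ga$ belongs to all divisors $D_{ij}$. Consequently,
\begin{equation}\label{recover}
D_{00}=\max_{0\leqslant i,j<d}\,\big(J_{ij}-\dv F_{ij}\big),
\end{equation}
where the maximum is taken pointwise.
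\end{thm}

\begin{proof}
Suppose that $p$ is a common point. Set $p'=p$ if $p$ is a vertex of the tropical curve, and let $p'$ be an endpoint of
the edge containing $p$ otherwise. The divisors $D'_{ij}=D_{ij}-p+p'$ are standard, and \eqref{divF} holds for them as well.

Let $\Lambda\subset\RR$ be the $\QQ$-span of the numbers $I_{\ga}$ and of the positions, on their edges, of the
$g-1$ points of $D_{00}-p$. Since $I_{(0,0)}=0$, we have
\begin{equation}\label{dim}
\dim_{\QQ}\Lambda\leqslant\frac{(d+1)(d+2)}{2}-1+g-1=d^2.
\end{equation}
The space $\Lambda$ contains the coordinates of the vertices of $\Ga$ and all edge lengths of the subdivision
of $\Ga$ at the points of $D'_{00}$. Apply Proposition~\ref{prop:energy} with $E=D'_{00}-J_{ij}$ and $G=F_{ij}$.
The energies are rational combinations of these lengths. Hence the values of $F_{ij}$ at the bases of all legs
have the same class $\phi_{ij}\in\RR/\Lambda$.

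The differences $F_{i-d,j}-F_{ij}$ and $F_{i,j-d}-F_{ij}$ are the coordinates of $\xi$, and so
$\phi_{ij}$ is periodic in both indices. By \eqref{values} and (S3),
\[
x_{ij}\equiv\phi_{ij}-\phi_{i,j-1},\qquad y_{i-j}\equiv\phi_{ij}-\phi_{i-1,j-1}\pmod{\Lambda}.
\]
Assign $\phi_{ij}$ to both the white and the black vertex labelled by $(i,j)$. Then $\wt$ is a coboundary
modulo $\Lambda$, so that the weight of every cycle of $\Hc$ lies in $\Lambda$. By Lemma~\ref{lem:inj} these weights
span a space of dimension $d^2+1$, which contradicts \eqref{dim}.
Formula \eqref{recover} now follows from \eqref{divF}, since the $D_{ij}$ are effective.
\end{proof}

\subsection{Arbitrary initial states}

For generic $(x,y)$ the data of Theorem~\ref{thm:generic} are thus obtained in three steps.
\begin{enumerate}
\item For each lattice point $\ga$ minimize $\wt$ over the fractional perfect matchings $M$ with $h(M)=\ga$.
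By Proposition~\ref{prop:smooth}, the point $\ga$ is a vertex of the dual subdivision. So this linear program has a
unique solution, which is a matching of weight $I_{\ga}$. By testing the triples of lattice points in \eqref{troppol} we find
$\Ga$. The legs are identified by the valuations of the coordinates of $A_i$, $B_j$ and $C_k$.
\item Compute the functions $F_{ij}$ on each edge by Lemma~\ref{lem:paths}. It suffices to consider walks with at most
$d^2$ arcs, and the gradients of their lengths are integer vectors with coordinates bounded by $d^2$.
Dynamic programming over the number of arcs and the gradient represents each distance as the minimum of
polynomially many affine functions.
\item Find the breakpoints of the $F_{ij}$, compute the $D_{ij}$ from \eqref{divF} and \eqref{recover}, and subdivide $\Ga$
at their points.
\end{enumerate}
Apart from the linear programs, these steps only form and compare polynomially many linear forms in $(x,y)$, whose
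rational coefficients have polynomial binary length.

Now let $x$ be an arbitrary integer matrix, regarded as a $d\times d$ matrix, and let $y=0$. Add the powers
$\ve,\ve^2,\dots,\ve^{d^2+d}$ to the $d^2+d$ parameters, one to each. For transcendental $\ve>0$ the result is generic.
Perform the three steps for an infinitesimal $\ve$. The linear forms become polynomials in $\ve$ of degree at most $d^2+d$,
and they are compared lexicographically. Each linear program is solved by minimizing the coefficients of
$1,\ve,\ve^2,\dots$ in turn. The whole computation takes polynomial time.

The output is a graph with marked vertices and divisors, whose edge lengths $\ell_e(\ve)$ are polynomials with rational
coefficients. For all sufficiently small transcendental $\ve>0$ it coincides with the data of Theorem~\ref{thm:generic}.
Fix $\si\in W_0$, write it as a product of generators and let $\ve\to0$ in \eqref{main}. The left hand side is continuous in
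$(x,y)$, and the right hand side is continuous in the lengths by Lemma~\ref{lem:eval}. So \eqref{main} holds for $x$ and the
network with the lengths $\ell_e(0)$.

The integers \eqref{nu} are computed from $\si$ in polynomial time, and so are the energies, by Lemma~\ref{lem:eval}.
Every element of $W$ has the form $\si\pi^{r}$ with $\si\in W_0$, and $\pi^r$ only shifts the columns.
The Main Theorem is proved.

\begin{example}
Take $n=m=2$ and let $x$ have the columns $(1,0)$ and $(0,3)$. After the edges of length zero are contracted, the network is a
single edge of length $2$. It joins $a_1=b_1=c_0=c_1$ with $a_2=b_2$, and $D_{ij}=0$. For $\si=s_1$ we have
$E_{20}=0$ and $E_{21}=b_1-b_2$. Formula \eqref{main} gives $x^{\si}_{21}=0+\frac94-\frac14-\frac14+\frac14=2$,
in agreement with the columns $(1,2)$ and $(0,1)$ provided by \eqref{R}.
\end{example}

\subsection{Periods}

Let $(\lambda_k)$ be an $m$-periodic integer sequence with zero sum over a period. Define $\tau\in W_0$ by
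$\tau(k)=k+d\lambda_k$. For instance, if $\lambda_1=\dots=\lambda_{m-1}=-1$ and $\lambda_m=m-1$, then $\tau$ acts as $T^{d}$.
On the network of an integer matrix $x$ consider Kirchhoff's equations for a flow $\chi$ and a potential $\Phi$,
\begin{equation}\label{kirch}
\di\chi=\sum_{k=1}^d\lambda_k\,b_k,\qquad \ell_e\,\chi_e=\Phi(e^+)-\Phi(e^-).
\end{equation}
A real solution is obtained by minimizing $\sum\ell_e\chi_e^2$ under the first condition.
Hence a rational solution exists and can be found in polynomial time.

\begin{cor}\label{cor:period}
If $N$ is a positive integer such that the flow $N\chi$ is integral, then $\tau^{N}$ fixes $x$.
\end{cor}

\begin{proof}
Let $t$ be a multiple of $N$. We have $\nu_{jk}(\tau^t)=t\lambda_k$. The map $\vp\mapsto\vp+t\chi$ is a bijection between the
admissible flows for $\Delta$ and those for $\Delta-t\sum\lambda_kb_k$. By \eqref{kirch}, it changes the energy by
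$t\,\Phi(\rho-\Delta)+\half t^2\sum\ell_e\chi_e^2$, where $\Phi$ is extended by linearity.
Comparing \eqref{main} for $\si=\tau^t$ and $\si=1$, we get
\[
x^{\tau^t}_{ij}=x_{ij}+t\,\big(\Phi(c_{i-j+1})-\Phi(c_{i-j})\big).
\]
On the other hand, the valuations of the identities \eqref{toda} show that $R$ preserves both the sum and the minimum of all
entries. So the orbit of $x$ is bounded, and the coefficient of $t$ must be zero.
\end{proof}

\end{document}
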